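\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathbf U}
\newcommand{\V}{\mathbf V}
\newcommand{\AU}{{}_{\A}\U}
\newcommand{\AS}{{}_{\A}\mathbf S}
\newcommand{\bd}{\mathbf d}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\title{Stalk counts for quantum $\mathfrak{osp}(1|2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum $\mathfrak{osp}(1|2)$, $q$-Schur algebra, tensor product module,
perverse sheaf, weight polynomial}
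\subjclass{17B37, 14F43}

\begin{document}

\begin{abstract}
A short proof is given of Fan and Li's geometric construction of finite-dimensional
quotients of quantum $\mathfrak{osp}(1|2)$ and of tensor products of its simple modules,
including the integral forms and positivity. Once a pure complex is replaced by the weight
polynomials of its stalks, the tensor product isomorphism is an explicit diagonal matrix,
and integral surjectivity follows from the $q$-binomial theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Beilinson, Lusztig and MacPherson \cite{BLM90} realized the $q$-Schur algebras by
convolution on pairs of flags. Tensor product modules were brought into this picture by
Grojnowski and Lusztig \cite{GL92}, and Zheng \cite{Z07} categorified the tensor products
of simple modules of quantum $\mathfrak{sl}(2)$ by perverse sheaves on Grassmannians.

Continuing their work \cite{FL12}, Fan and Li \cite{FL15} showed that the same varieties
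carry the quantum superalgebra $\U$ of $\mathfrak{osp}(1|2)$, if the half Tate twist acts
as $t=\sqrt{-1}$. Their main result has two parts. First, $\U$ and its integral form map
onto the convolution algebra of pairs of subspaces of a $d$-dimensional space
\cite[Theorem 3.8]{FL15}. Second, restriction functors identify the parabolically
equivariant complexes on Grassmannians with a tensor product of simple $\U$-modules, and
the simple perverse sheaves form a positive basis \cite[Theorem 4.12]{FL15}.

Their proof establishes each relation as an isomorphism of complexes and finds the simple
objects through a small resolution. To commute restriction with the generators, it reduces
to constant sheaves and works through a base change diagram. It then uses Braden's theorem
\cite{B03} for the weights and an argument of Zheng for bijectivity. One could instead try
to transport the results from $\mathfrak{sl}(2)$ by the twistors of \cite{CFLW,C15}, but
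that presupposes the theorems of \cite{BLM90,D95,Z07}.

We prove both parts without any of these steps and without the theorems for
$\mathfrak{sl}(2)$. To a pure complex $C$ of weight $w$ we attach the function
\[
y\longmapsto (vt)^{w}\cdot(\text{weight polynomial of the stalk } C_y).
\]
By triangularity this identifies the Grothendieck group with a module of invariant
functions, and convolution becomes a count of subspaces. One count on Grassmannians gives
the commutator relation and, through the $q$-binomial theorem, the integral surjectivity
(Theorem \ref{thm-schur}). One count on projective spaces gives the tensor product
(Theorem \ref{thm-tensor}). Restriction merely multiplies the function by a monomial, so it
is visibly bijective. No intersection complex is computed, and no parity vanishing is used.

The outside inputs are the general facts on weights listed in Section \ref{weights}. One
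convention of \cite{FL15}, the order of the two factors in the restriction functor, has to
be corrected; see Remark \ref{rem-order}. For completeness, the last section records the
comparison of modified forms \cite[Theorem 5.4]{FL15}, whose original proof is already a
single rescaling.

\subsection{}
The theorems are due to Fan and Li, as is the idea of reading $t$ from weights. Numbers
cited from \cite{FL15} refer to its arXiv version. Passing from complexes to functions
through stalks is classical \cite{KL80,Sp82,LV83}. The counts, and the triangularity of
monomials, are of the kind introduced in \cite{BLM90,GL92}; see \cite{Sa01} for tensor
products and \cite{MLZ17} for two-parameter convolution algebras of functions. Zheng
remarks in \cite[Section 3]{Z07} that his modules can be identified by more elementary
means. Rescaling tensor products by powers of $t$ is the twistor idea of \cite{CFLW,C15}.
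The weight idempotents of $q$-Schur algebras are usually obtained from Cartan binomials
\cite{D95,DG00}, for which our series $h(z)$ is a substitute. The purity argument in Lemma
\ref{lem-res} is the contraction argument of \cite{KL80,Sp84}. What this note adds is the
combination of these ideas into a short direct proof.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

\subsection{}
Let $v$ be an indeterminate and $t^2=-1$. Put
\[
\A=\mathbb Z[v^{\pm1},t],\qquad \mathbb K=\mathbb Q(t)(v),\qquad q=v^{-2},\qquad
[n]=\frac{v^n-v^{-n}}{v-v^{-1}}.
\]
Write $\binom ni_q$ for the Gaussian polynomial in $q$, taken to be zero unless
$0\le i\le n$. The $q$-binomial theorem reads
\begin{equation}\label{qbinom}
\sum_i q^{i(i-1)/2}\binom ni_q x^i=\prod_{i=0}^{n-1}(1+q^ix).
\end{equation}

The $\mathbb K$-algebra $\U$ has generators $E$, $F$ and an invertible generator $K$, with
relations
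\begin{equation}\label{relations}
KE=-v^2EK,\qquad KF=-v^{-2}FK,\qquad EF+FE=\frac{K-K^{-1}}{v-v^{-1}}.
\end{equation}
Its integral form $\AU$ is generated over $\A$ by $K^{\pm1}$ and the divided powers
$E^{(n)}$, $F^{(n)}$, which are $E^n$, $F^n$ divided by $\prod_{i=1}^nt^{i-1}[i]$.

The simple module $\Lambda_d$ has a basis $\xi_0,\dots,\xi_d$ with
\[
E\xi_r=t^{r-1}[d+1-r]\xi_{r-1},\quad F\xi_r=t^r[r+1]\xi_{r+1},\quad
K\xi_r=(-1)^rv^{d-2r}\xi_r,
\]
where $\xi_{-1}=\xi_{d+1}=0$. Tensor products are formed with
\[
\Delta K=K\otimes K,\quad \Delta E=E\otimes1+K\otimes E,\quad
\Delta F=1\otimes F+F\otimes K^{-1},
\]
and with the sign rule: moving $E$ or $F$ past $\xi_r$ produces $(-1)^r$.

Let $\bd=(d_1,\dots,d_m)\in\mathbb N^m$ have sum $d$. The module
$\Lambda_\bd=\Lambda_{d_1}\otimes\dots\otimes\Lambda_{d_m}$ has the basis
$\xi_\br=\xi_{r_1}\otimes\dots\otimes\xi_{r_m}$, where $0\le r_l\le d_l$. The $\A$-span of
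this basis is ${}_\A\Lambda_\bd$. Given $\br$, we always write
\[
r=\sum_lr_l,\qquad c_l=d_l-r_l,\qquad r_{<l}=\sum_{i<l}r_i,
\]
and likewise $r_{>l}$, $c_{<l}$, $c_{>l}$. Let $\be_l$ be the $l$th unit vector. In the
coordinates $x=\sum x(\br)\xi_\br$, the definitions say that $K$ multiplies $x(\br)$ by
$(-1)^rv^{d-2r}$ and that
\begin{equation}\label{alg-action}
\begin{split}
(Ex)(\br)&=\sum_l t^{r_l}\,v^{c_{<l}-r_{<l}}\,[c_l]\;x(\br+\be_l),\\
(Fx)(\br)&=\sum_l t^{2r-r_l-1}\,v^{r_{>l}-c_{>l}}\,[r_l]\;x(\br-\be_l).
\end{split}
\end{equation}
For $E$, the sign rule cancels the signs of the $K$'s to the left of position $l$. For $F$,
it combines with the signs of the $K^{-1}$'s to the right to give $t^{2(r-r_l)}$. Terms
whose index is out of range carry a factor $[0]=0$.

\subsection{}\label{weights}
Varieties and $\Ql$-complexes are defined over a finite field $k_0$ with algebraic closure
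$k$. We fix a half Tate twist. Replacing $k_0$ by a finite extension changes no weights,
and we do so freely. Besides base change and the projection formula, we use the following
facts. For (1)--(3) see \cite[\S\S5.1, 5.3, 5.4]{BBD82}, and for (4) see \cite{Sp84} or
\cite[Lemma 6]{B03}.
\begin{enumerate}
\item The functors $f^*$ and $f_!$ preserve weights $\le w$, and $f_*$ preserves weights
$\ge w$. In particular, proper direct images preserve purity and weight.
\item Purity of weight $w$ is preserved by smooth pullback and can be tested after a smooth
surjective pullback. Weights add under $\boxtimes$, and $\wt C[n](\frac m2)=\wt C+n-m$.
\item If $C$ is pure of weight $w$, then ${}^pH^iC$ is pure of weight $w+i$, and over $k$
the complex $C$ is a direct sum of shifted simple perverse sheaves. For a smooth
irreducible subvariety $O$, the intermediate extension $\IC(O)$ of
$\Ql[\dim O](\frac{\dim O}2)$ is pure of weight $0$.
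\item If $\pi$ is a vector bundle with zero section $i$, and $C$ is a complex on its total
space that is equivariant for scaling, then $\pi_*C\cong i^*C$.
\end{enumerate}
Here a complex is called equivariant if its pullbacks along the action map and along the
projection are isomorphic.

Let a connected group $H$ act on $Y$ with finitely many orbits and connected stabilizers.
The cohomology sheaves of an equivariant complex are then constant on each orbit, that is,
pulled back from $\operatorname{Spec}k_0$. The simple equivariant perverse sheaves over $k$
are the $\IC(O)$ for the orbits $O$.

Consider finite direct sums of equivariant pure complexes. As in \cite{FL15}, a Tate twist
serves only to record the weight, so two pure complexes of equal weight are identified if
they are isomorphic over $k$. Let $v$ act on the split Grothendieck group by
$[1](\frac12)$, and specialize the action of $(\frac12)$ to $t$. By (3), the result is the
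free $\A$-module $\mathcal K_H(Y)$ on the $\IC(O)$. If $C$ has weight $w$ and is isomorphic
to $\bigoplus\IC(O)[n]^{\oplus m_{O,n}}$ over $k$, its class is
\begin{equation}\label{class}
\langle C\rangle=t^{-w}\sum_{O,n}m_{O,n}\,v^n\,\IC(O).
\end{equation}

\subsection{}
For a bounded complex $M$ of mixed Frobenius modules, let $H^i(M)_j$ be the part of
$H^i(M)$ of weight $j$. The weight polynomial
\[
\omega(M)=\sum_{i,j}(-1)^i\dim H^i(M)_j\;(-v)^{-j}
\]
is additive in triangles and multiplicative in tensor products. For a variety $Z$, put
$|Z|=\omega(R\Gamma_c(Z,\Ql))$. This is additive over locally closed partitions, and
$|\mathbb A^n|=q^n$. So the Schubert cells give
\[
|\mathrm{Gr}(i,n)|=\binom ni_q,\qquad |\mathbb P^{n-1}|=v^{1-n}[n].
\]
If a function $f$ takes the value $f_i$ on the piece $Z_i$ of a finite locally closed
partition of $Z$, we write $\int_Zf=\sum f_i|Z_i|$.

Let $\ch$ be the $\A$-linear map from $\mathcal K_H(Y)$ to the $H$-invariant functions
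$Y(k)\to\A$ that sends $\IC(O)$ to $y\mapsto\omega(\IC(O)_y)$.

\begin{lem}\label{lem-ch}
The map $\ch$ is bijective. If $C$ is equivariant and pure of weight $w$, then
$\ch\langle C\rangle(y)=(vt)^w\,\omega(C_y)$.
\end{lem}

\begin{proof}
The function $\ch\IC(O)$ equals $v^{\dim O}$ on $O$ and vanishes outside $\bar O$. So the
matrix of $\ch$ is triangular with units on the diagonal.

Since ${}^pH^{-n}C$ is semisimple over $k$, the evaluation map gives a Frobenius-compatible
isomorphism ${}^pH^{-n}C\cong\bigoplus_O\IC(O)\otimes M_{O,n}$, where
$M_{O,n}=\Hom_k(\IC(O),{}^pH^{-n}C)$. This module has dimension $m_{O,n}$, and it is pure
of weight $w-n$ by (3). By additivity,
\[
\omega(C_y)=\sum_{O,n}(-1)^n(-v)^{n-w}m_{O,n}\,\omega(\IC(O)_y).
\]
Multiply by $(vt)^w$, use $-t=t^{-1}$, and compare with \eqref{class}.
\end{proof}

From now on we identify a pure complex with its class, and a class with its function. For
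example, the complex $\Ql[n](\frac m2)$ on a smooth closed invariant subvariety is
$v^nt^{m-n}$ times the indicator function of that subvariety.

\subsection{}
Let $\F_r=\F^d_r$ be the variety of $r$-dimensional subspaces of $k^d$. Put
$X=\bigsqcup_r\F_r$ and $G=GL_d$. Let $(X',H)$ be either $(X,G)$ or $(\mathrm{pt},P)$, with
$P$ a parabolic subgroup of $G$. Then $H$ has finitely many orbits on $X\times X'$. The
stabilizers are connected, being unit groups of subalgebras of $\operatorname{End}(k^d)$.
For $L$ on $X\times X$ and $M$ on $X\times X'$, the convolution is
\[
L\circ M=p_{13!}(p_{12}^*L\otimes p_{23}^*M).
\]
It is associative by base change and the projection formula.

\begin{lem}\label{lem-conv}
Let $L$ be pure and $G$-equivariant, and let $M$ be pure and $H$-equivariant. Then
$L\circ M$ is $H$-equivariant and pure of weight $\wt L+\wt M$, and its function is
\[
(L\circ M)(x,x')=\int_{y\in X}L(x,y)\,M(y,x').
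\]
\end{lem}

\begin{proof}
Equivariance follows from base change. Fix $y_0\in\F_s$ and consider the smooth surjection
\[
X\times G\times X'\to X\times\F_s\times X',\qquad (x,g,x')\mapsto(gx,gy_0,x').
\]
By equivariance, $p_{12}^*L$ pulls back to $L_0\boxtimes\Ql$, where
$L_0=L|_{X\times\{y_0\}}$. So $L_0$ is pure of weight $\wt L$ by (2). The tensor product
$p_{12}^*L\otimes p_{23}^*M$ pulls back to the external product of $L_0$ with a smooth
pullback of $M$. It is therefore pure of weight $\wt L+\wt M$, and so is its direct image
under the proper map $p_{13}$.

The stalk of $L\circ M$ at $(x,x')$ is
$R\Gamma_c(X,L|_{\{x\}\times X}\otimes M|_{X\times\{x'\}})$. Partition $X$ according to the
orbits of $(x,y)$ and $(y,x')$. On each piece $Z$ the cohomology sheaves are constant, so
$Z$ contributes $|Z|\,\omega(L_{(x,y)})\,\omega(M_{(y,x')})$ to $\omega$, for any $y\in Z$.
Now apply Lemma \ref{lem-ch}.
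\end{proof}

Thus convolution descends to classes. It makes $\mathcal K_G(X\times X)$ an $\A$-algebra,
and $\mathcal K_P(X)$ a module over it.

\section{A geometric realization of quotients of $\U$}

\subsection{}
Put $\AS=\mathcal K_G(X\times X)$ and $\mathbf S=\mathbb K\otimes_\A\AS$. For $a\ge0$, Fan
and Li use the complexes
\begin{align*}
E_{r,r+a}&=\Ql[a(d-r-a)]\bigl(\tfrac{a(d-a)}2\bigr)
&&\text{on }\{W\subset W'\}\subset\F_r\times\F_{r+a},\\
F_{r+a,r}&=\Ql[ar](ar)
&&\text{on }\{W\supset W'\}\subset\F_{r+a}\times\F_r.
\end{align*}
Both are pure of weight $-ar$. For $a=0$ they equal the constant sheaf $1_r$ on the
diagonal of $\F_r\times\F_r$. The values of their functions on their supports are
\begin{equation}\label{values}
E_{r,r+a}:\ v^{a(d-r-a)}t^{ar},\qquad\qquad F_{r+a,r}:\ (vt)^{ar}.
\end{equation}
The $1_r$ are orthogonal idempotents with sum $1$. In $\AS$, set
\begin{gather*}
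E^{(a)}=\sum_rE_{r,r+a},\qquad F^{(a)}=\sum_rF_{r+a,r},\\
K=\sum_r1_r[d-2r](\tfrac d2)=\sum_r(-1)^rv^{d-2r}\,1_r,
\end{gather*}
and write $E=E^{(1)}$, $F=F^{(1)}$. Part (a) of the next lemma justifies this notation.

\begin{lem}\label{lem-count}
$(a)$ $E^{(a)}E=t^a[a+1]E^{(a+1)}$ and $F^{(a)}F=t^a[a+1]F^{(a+1)}$.

$(b)$ Let $W,W'\in\F_r$ and $j=r-\dim(W\cap W')$. Then
\begin{align*}
(E^{(n)}F^{(n)})(W,W')&=(-1)^{nr}\,v^{n(d-n)}\binom{d-r-j}{n-j}_q,\\
(F^{(n)}E^{(n)})(W,W')&=(-1)^{nr+n}\,v^{n(d-n)}\binom{r-j}{n-j}_q.
\end{align*}
\end{lem}

\begin{proof}
We use Lemma \ref{lem-conv} and \eqref{values}. In (a), we integrate over the intermediate
subspaces of a nested pair of dimensions $r$ and $r+a+1$. They form a $\mathbb P^a$, and
$|\mathbb P^a|=v^{-a}[a+1]$. The scalars agree because
\begin{align*}
v^{a(d-r-a)}t^{ar}\cdot v^{d-r-a-1}t^{r+a}\cdot v^{-a}
&=t^a\cdot v^{(a+1)(d-r-a-1)}t^{(a+1)r},\\
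(vt)^{a(r+1)}\cdot(vt)^r\cdot v^{-a}&=t^a\cdot(vt)^{(a+1)r}.
\end{align*}
In (b), the first product integrates the constant $v^{n(d-r-n)}t^{nr}(vt)^{nr}$ over the
$(r+n)$-dimensional spaces containing $W+W'$, which has dimension $r+j$. The second
integrates $(vt)^{n(r-n)}v^{n(d-r)}t^{n(r-n)}$ over the $(r-n)$-dimensional subspaces of
$W\cap W'$, which has dimension $r-j$.
\end{proof}

\begin{thm}\label{thm-schur}
The elements $E,F,K^{\pm1}$ of $\mathbf S$ define a unique algebra homomorphism
$\chi:\U\to\mathbf S$. It is surjective, and $\chi(\AU)=\AS$.
\end{thm}

\begin{proof}
The first two relations in \eqref{relations} are clear from the formula for $K$. By Lemma
\ref{lem-count}(b) with $n=1$, the function $EF+FE$ vanishes when $j\ge1$. On the diagonal
of $\F_r\times\F_r$ it equals
\[
(-1)^rv^{d-1}\,\frac{q^r-q^{d-r}}{1-q}=(-1)^r[d-2r].
\]
This is the third relation. So $\chi$ exists, and by Lemma \ref{lem-count}(a) the algebra
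$\mathcal B=\chi(\AU)$ is the $\A$-subalgebra of $\AS$ generated by the $E^{(n)}$,
$F^{(n)}$ and $K^{\pm1}$. It remains to show that $\mathcal B=\AS$.

We first show that $\mathcal B$ contains every $1_r$. In $\mathcal B[z]$, consider
\begin{align*}
a(z)&=\sum_{n\ge0}(v^{1-2d}z)^nK^nE^{(n)}F^{(n)},\\
b(z)&=\sum_{n\ge0}(-v^{1-2d}z)^nK^nF^{(n)}E^{(n)}.
\end{align*}
Both are supported on $\bigsqcup_r\F_r\times\F_r$. By Lemma \ref{lem-count}(b), the value
of $a(z)$ at $(W,W')$ is
\[
\sum_nq^{n(n-1)/2}\binom{d-r-j}{n-j}_q(q^rz)^n,
\]
and the value of $b(z)$ is the same with $r-j$ in place of $d-r-j$. By \eqref{qbinom},
these two values are
\[
q^{j(j-1)/2}(q^rz)^j\prod_{i=r+j}^{d-1}(1+q^iz)
\quad\text{and}\quad
q^{j(j-1)/2}(q^rz)^j\prod_{i=r+j}^{2r-1}(1+q^iz).
\]
Completing both products up to $i=2d-1$, we obtain
\[
a(z)\prod_{i=d}^{2d-1}(1+q^iz)=b(z)h(z),\qquad\text{where}\quad
h(z)=\sum_{r=0}^d1_r\prod_{i=2r}^{2d-1}(1+q^iz).
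\]
Since $b(0)=1$, the series $b(z)$ is invertible in $\mathcal B[[z]]$. Hence all
coefficients of $h(z)$ lie in $\mathcal B$. The coefficient of $z^{2(d-s)}$ is a unit times
$1_s$, plus an $\A$-combination of the $1_r$ with $r<s$. By induction on $s$, we get
$1_s\in\mathcal B$.

Now fix $r$ and $s$. The $G$-orbits on $\F_r\times\F_s$ are indexed by the possible values
$u$ of $\dim(W\cap W')$. For each such $u$, the element $F^{(r-u)}1_uE^{(s-u)}$ of
$\mathcal B$ is a unit times the function
\[
(W,W')\longmapsto\binom{\dim(W\cap W')}{u}_q
\]
on $\F_r\times\F_s$. These functions are unitriangular with respect to the indicator
functions of the orbits. So $\mathcal B=\AS$.
\end{proof}

In particular, the products of the $E_{r,r+1}$, $F_{r+1,r}$ and $1_r$ span $\mathbf S$, so
every $\IC(O)$ occurs in one of them. Therefore $\AS$ and $\mathbf S$ coincide with the
algebras ${}_\A\mathbf S_{v,t}(2,d)$ and $\mathbf S_{v,t}(2,d)$, which \cite{FL15} defines
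using only the constituents of these products. There are $\binom{d+3}3$ orbits, so these
quotients of $\U$ are arbitrarily large.

\section{A geometric realization of tensor products of $\U$-modules}

\subsection{}
Given $\bd$, fix a flag
\[
k^d=V_0\supset V_1\supset\dots\supset V_m=0,\qquad\dim V_{l-1}/V_l=d_l,
\]
with stabilizer $P_\bd$. The $P_\bd$-orbits $O_\br$ in $X$ are classified by the type $\br$
of a subspace $W$, where $r_l=\dim(W\cap V_{l-1})/(W\cap V_l)$. Put
$\V_\bd=\mathcal K_{P_\bd}(X)$. By Lemma \ref{lem-ch}, its elements are the $\A$-valued
functions $\varphi(\br)$ on the set of types.

Through $\chi$, this is an $\AU$-module. By the projection formula, $E^{(a)}$ and $F^{(a)}$
act by pulling back to the variety of nested pairs and pushing forward, with the shifts and
twists given above. These are the functors used in \cite{FL15}.

\begin{lem}\label{lem-action}
On $\V_\bd$, the element $K$ multiplies $\varphi(\br)$ by $(-1)^rv^{d-2r}$, and
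\begin{align*}
(E\varphi)(\br)&=t^{r}\sum_lv^{c_{<l}-c_{>l}}\,[c_l]\;\varphi(\br+\be_l),\\
(F\varphi)(\br)&=t^{r-1}\sum_lv^{r_{>l}-r_{<l}}\,[r_l]\;\varphi(\br-\be_l).
\end{align*}
\end{lem}

\begin{proof}
The claim for $K$ is clear. Let $W$ have type $\br$. A space $W'\supset W$ of dimension
$r+1$ has type $\br+\be_l$ exactly when the line $W'/W$ lies in $(V_{l-1}+W)/W$ but not in
$(V_l+W)/W$. These two spaces have dimensions $c_l+c_{>l}$ and $c_{>l}$. So the variety of
such $W'$ has weight polynomial $q^{c_{>l}}v^{1-c_l}[c_l]$. Multiply by the value
$v^{d-r-1}t^r$ of $E_{r,r+1}$, and use $d-r=c_{<l}+c_l+c_{>l}$.

A hyperplane $W'\subset W$ has type $\br-\be_l$ exactly when it contains $W\cap V_l$ but
not $W\cap V_{l-1}$. These two spaces have codimensions $r_{<l}+r_l$ and $r_{<l}$ in $W$.
So the weight polynomial is $q^{r_{<l}}v^{1-r_l}[r_l]$. Multiply by the value $(vt)^{r-1}$
of $F_{r,r-1}$.
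\end{proof}

\subsection{}
Cut $\bd$ into $\bd'=(d_1,\dots,d_{m'})$ and $\bd''=(d_{m'+1},\dots,d_m)$, with sums $d'$
and $d''$. Put $T=V_{m'}$, so that $k^d/T$ and $T$ carry flags of types $\bd'$ and $\bd''$.
For $r=r'+r''$, consider
\[
\F^{d'}_{r'}\times\F^{d''}_{r''}\xleftarrow{\ \kappa\ }
Y=\{W\in\F_r\mid\dim(W\cap T)=r''\}\xrightarrow{\ \iota\ }\F_r,
\]
where $\kappa(W)=((W+T)/T,\,W\cap T)$ and $\iota$ is the inclusion. Define
\[
\Res^{r',r''}=\kappa_!\iota^*[r'(d''-r'')]\bigl(\tfrac{d''r'}2\bigr),\qquad
\Res=\bigoplus_{r',r''}\Res^{r',r''}.
\]
External products identify $\V_{\bd'}\otimes\V_{\bd''}$ with the Grothendieck group of
$P_{\bd'}\times P_{\bd''}$-equivariant complexes on
$\bigsqcup\F^{d'}_{r'}\times\F^{d''}_{r''}$, compatibly with $\ch$.

\begin{lem}\label{lem-res}
The functor $\Res^{r',r''}$ takes equivariant pure complexes to equivariant pure complexes.
The functor $\Res$ induces the map $\res:\V_\bd\to\V_{\bd'}\otimes\V_{\bd''}$ given by
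\[
(\res\varphi)(\br',\br'')=v^{-r'(d''-r'')}\,t^{r'r''}\,\varphi(\br),
\]
where $\br$ is the concatenation of $\br'$ and $\br''$.
\end{lem}

\begin{proof}
Let $C$ be $P_\bd$-equivariant and pure of weight $w$. A complement to $T$ embeds
$P_{\bd'}\times P_{\bd''}$ in $P_\bd$ and makes $\kappa$ and $\iota$ equivariant. So
$\kappa_!\iota^*C$ is equivariant. The other assertions are local on the target of
$\kappa$.

Write $k^d=A\oplus A'\oplus B\oplus B'$ with $T=B\oplus B'$, $\dim A=r'$ and $\dim B=r''$.
The graphs of linear maps $A\oplus B\to A'\oplus B'$ form an open chart of $\F_r$, with
coordinates
\[
\alpha:A\to A',\qquad\beta:A\to B',\qquad\gamma:B\to A',\qquad\delta:B\to B'.
\]
The pairs $(\alpha,\delta)$ form a chart of $\F^{d'}_{r'}\times\F^{d''}_{r''}$, and these
charts cover. The preimage of this chart under $\kappa$ is $\{\gamma=0\}$, where $\kappa$
forgets $\beta$. Thus the fibers are affine spaces of dimension $n=r'(d''-r'')$.

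The subgroup $1+\Hom(A,B')$ of $P_\bd$ acts by translating $\beta$. So on the chart $C$ is
pulled back from $C_0=C|_{\beta=0}$, which is pure of weight $w$ by (2). If $i$ is the
inclusion of $\{\beta=\gamma=0\}$ in $\{\beta=0\}$, then on our chart
\[
\kappa_!\iota^*C\cong i^*C_0[-2n](-n).
\]
The maps that are scalar on $T$ and the identity on $A\oplus A'$ also lie in $P_\bd$. On
$\{\beta=0\}$ they scale $\gamma$ and fix $\alpha$ and $\delta$. By (4), we have
$i^*C_0\cong\pi_*C_0$, where $\pi$ forgets $\gamma$. By (1), this complex has weights both
$\le w$ and $\ge w$, so it is pure of weight $w$.

Finally, a subspace $W$ has type $\br$ if $\kappa(W)$ has type $(\br',\br'')$. The shift
and twist $[-2n](-n)$ contribute $v^{-2n}$, and those in $\Res^{r',r''}$ contribute
$v^nt^{d''r'-n}=v^nt^{r'r''}$.
\end{proof}

Define $\theta_\bd:\V_\bd\to{}_\A\Lambda_\bd$ by
\[
\theta_\bd(\varphi)=\sum_\br\mu(\br)\varphi(\br)\,\xi_\br,\qquad
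\mu(\br)=\prod_{i<j}v^{-r_ic_j}\,t^{r_ir_j}.
\]
For $m=1$, it sends the constant sheaf on $\F_r$ to $\xi_r$.

\begin{thm}\label{thm-tensor}
$(a)$ The map $\theta_\bd$ is an isomorphism of $\AU$-modules
$\V_\bd\cong{}_\A\Lambda_\bd$, and it gives an isomorphism of $\U$-modules
$\mathbb K\otimes_\A\V_\bd\cong\Lambda_\bd$. Each map $\res$ is an isomorphism of
$\AU$-modules, and iterating these maps yields $\theta_\bd$.

$(b)$ The elements $\theta_\bd(\IC(O_\br))$ form an $\A$-basis of ${}_\A\Lambda_\bd$ and a
$\mathbb K$-basis of $\Lambda_\bd$. When $E^{(a)}$, $F^{(a)}$ or $K$ is applied to
$\theta_\bd(\IC(O_\br))$, the coefficients in this basis lie in
\[
t^{a(r-a)}\mathbb N[v^{\pm1}],\qquad t^{ar}\mathbb N[v^{\pm1}],\qquad
t^{2r}\mathbb N[v^{\pm1}],
\]
respectively.
\end{thm}

\begin{proof}
The map $\theta_\bd$ is bijective because each $\mu(\br)$ is a unit, and it clearly
commutes with $K$. From the definition of $\mu$,
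\[
\mu(\br\pm\be_l)=\mu(\br)\,\bigl(v^{r_{<l}-c_{>l}}\,t^{r-r_l}\bigr)^{\pm1}.
\]
Substituting $x=\mu\varphi$ in \eqref{alg-action} therefore gives $\mu(\br)$ times the
formulas of Lemma \ref{lem-action}. So $\theta_\bd$ commutes with $E$ and $F$. It commutes
with their divided powers as well, since the modules are torsion free.

Splitting the product that defines $\mu$ gives
\[
\mu(\br)=\mu(\br')\,\mu(\br'')\,v^{-r'(d''-r'')}t^{r'r''}.
\]
By Lemma \ref{lem-res}, this says that
$\theta_\bd=(\theta_{\bd'}\otimes\theta_{\bd''})\circ\res$. The rest of (a) follows.

The $\IC(O_\br)$ form a basis of $\V_\bd$ and have weight $0$. By Lemma \ref{lem-conv},
applying $E^{(a)}$, $F^{(a)}$ or $K$ to $\IC(O_\br)$ gives a pure complex of weight
$-a(r-a)$, $-ar$ or $-2r$, respectively. Now (b) follows from \eqref{class}.
\end{proof}

\begin{rem}\label{rem-order}
In the arXiv text of \cite{FL15} the flag is numbered upwards, and the subspace $T$ is the
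first factor of $\Res$. The shift and twist there are the ones above, and they require $T$
to be the second factor. Indeed, for $\bd=(1,1)$ the printed definition sends the constant
sheaf on $\mathbb P^1$ to $v\,\xi_1\otimes\xi_0+v^{-2}\xi_0\otimes\xi_1$, whereas
$F(\xi_0\otimes\xi_0)=v^{-1}\xi_1\otimes\xi_0+\xi_0\otimes\xi_1$. This is why our flag is
numbered downwards.

The isomorphism class of the module does not depend on the numbering, even over $\A$. The
upward numbering gives $\V_{\bd^\circ}$, where $\bd^\circ$ is $\bd$ reversed. By Lemma
\ref{lem-action}, reversing $\br$ and substituting $v\mapsto v^{-1}$ in the values of a
function is a semilinear bijection $\V_{\bd^\circ}\to\V_\bd$ that commutes with $E$, $F$
and the $1_r$. The semilinear involution of $\V_\bd$ that fixes each
$v^{-r(d-r)}\IC(O_\br)$ also commutes with them. To see this, let $p$ and $p'$ be the
projections from the variety of nested pairs to $\F_r$ and $\F_{r+1}$. Over $k$, the
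functors $p_!p'^*[r]$ and $p'_!p^*[d-r-1]$ commute with Verdier duality. By \eqref{values},
their matrices in the basis $\IC(O_\br)$ are, up to powers of $t$, those of $E$ and $F$ in
the rescaled basis. The composite of the two semilinear maps is an isomorphism of
$\AU$-modules.
\end{rem}

\section{Modified forms of $\U$}

\subsection{}
Consider $\mathbb K$-algebras generated by orthogonal idempotents $1_\lambda$, for
$\lambda\in\mathbb Z$, and elements $E_\lambda=1_\lambda E_\lambda1_{\lambda-2}$ and
$F_\lambda=1_{\lambda-2}F_\lambda1_\lambda$. The relations
\[
E_\lambda F_\lambda-F_{\lambda+2}E_{\lambda+2}=[\lambda]1_\lambda
\]
define $\dot\U(\mathfrak{sl}(2))$. Given nonzero scalars $\epsilon_\lambda$ with
$\epsilon_{\lambda+2}=-\epsilon_\lambda$, define $\dot\U_\epsilon$ instead by
\[
E_\lambda F_\lambda+F_{\lambda+2}E_{\lambda+2}=\epsilon_\lambda[\lambda]1_\lambda.
\]
The modified form of Fan and Li has $\epsilon_\lambda=t^{-\lambda-p(\lambda)}$, where
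$p(\lambda)\in\{0,1\}$ is the parity of $\lambda$. That of Clark and Wang
\cite[Section 6]{CW13}, with their parameter taken to be $vt^{-1}$, has
$\epsilon_\lambda=t^{\lambda-1}$.

\begin{thm}
Every $\dot\U_\epsilon$ is isomorphic to $\dot\U(\mathfrak{sl}(2))$, and has a basis with
structure constants in $\mathbb N[v^{\pm1}]$.
\end{thm}

\begin{proof}
As in \cite{FL15}, the elements $\epsilon_\lambda^{-1}E_\lambda$ turn the second
presentation into the first. The canonical basis of $\dot\U(\mathfrak{sl}(2))$ has
structure constants in $\mathbb N[v^{\pm1}]$; see \cite[25.3]{L93} and
\cite[Section 2.2]{Lau10}. Its image is the required basis.
\end{proof}

\end{document}
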